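\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Character formulas in arbitrary rank]{Character formulas for Feigin-Stoyanovsky's type subspaces and principal subspaces of all standard $\mathfrak{sl}(\ell+1,\C)^{\widetilde{}}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B67; Secondary 17B69, 05A19}

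\begin{abstract}
We prove fermionic-type formulas for the full characters of Feigin-Stoyanovsky's type subspaces of standard $\mathfrak{sl}(\ell+1,\C)^{\widetilde{}}$-modules. The rank, the level, the highest weight and the minuscule weight defining the subspace are all arbitrary. The proof passes through a manifestly positive fermionic formula for the principal subspace with arbitrary highest weight, which also yields such a formula for every standard module.
\end{abstract}

\maketitle

\section{Introduction}

Jerkovi\'c \cite{J2} found fermionic-type character formulas for the Feigin-Stoyanovsky's type subspaces of all standard $\mathfrak{sl}(3,\C)^{\widetilde{}}$-modules by solving the rank two case of his recurrences \cite{J1}. Here we obtain formulas in every rank $\ell$. They cover all levels and highest weights, and all minuscule weights $\omega_1,\dots,\omega_\ell$, whereas \cite{J1,J2} concern $\omega_\ell$. In particular they solve the recurrences of \cite{J1} for all $\ell$.

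Fermionic formulas for these subspaces were known in rank two \cite{FJMMT,FJMMT2,J2,JP} and at level one \cite{J1,T2}, and the vacuum case for $\omega_\ell$ can be extracted from \cite{HKKOTY}. For bosonic formulas see \cite{FJLMM}, and for recent work in type $B_2^{(1)}$ see \cite{J3}. For the related principal subspaces \cite{FS}, Georgiev \cite{G} treated the highest weights $k_0\Lambda_0+k_j\Lambda_j$. We remove this restriction too, and the formula for principal subspaces is the first step of our proof.

Section 2 fixes the notation and recalls a theorem of Trup\v{c}evi\'c. Section 3 states the main result, Theorem \ref{thm_W}, together with Theorem \ref{thm_P} on principal subspaces and Corollary \ref{cor_L} on standard modules, and compares them with earlier work. Section 4 gives the proofs in a sequence of lemmas.

\section{Feigin-Stoyanovsky's type subspaces}

\subsection{Preliminaries}

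Let $\g=\mathfrak{sl}(\ell+1,\C)$, with simple roots $\alpha_h=\varepsilon_h-\varepsilon_{h+1}$, fundamental weights $\omega_h$, and invariant form normalized by $\langle\alpha_h,\alpha_h\rangle=2$. The positive roots are $\alpha_{ji}=\alpha_j+\dots+\alpha_i$, $j\le i$. Their root vectors $x_\alpha$ span the subalgebra $\n$, and we put $x_h=x_{\alpha_h}$. In the affine Lie algebra $\tilde\g$ (cf.\ \cite{Kac}) we write $x(n)=x\otimes t^n$ and $x(u)=\sum_n x(n)u^{-n-1}$, and $\delta$ is the basic imaginary root.

Let $L(\Lambda)$ be the standard module of level $k\ge1$ with highest weight $\Lambda=k_0\Lambda_0+\dots+k_\ell\Lambda_\ell$ and highest weight vector $v_\Lambda$. Set
\[
\lambda_h=k_h+\dots+k_\ell,\qquad \lambda_{\ell+1}=0,\qquad c_{ji}=k-\lambda_j+\lambda_{i+1}.
\]
The finite part of $\Lambda$ is $\lambda=\sum_h\lambda_h\varepsilon_h$, and $c_{ji}=k-\langle\lambda,\alpha_{ji}\rangle$. We write $a_+=\max(a,0)$.

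\subsection{Definition of the subspaces}

Fix $1\le r\le\ell$. The minuscule weight $\omega_r$ grades $\g=\g_{-1}+\g_0+\g_1$. The commutative subalgebra $\g_1$ has the roots $\Gamma=\{\alpha_{ji}\mid j\le r\le i\}$. Put $\n_0=\n\cap\g_0$, $\tilde\g_1=\g_1\otimes\C[t,t^{-1}]$ and $\tilde\n=\n\otimes\C[t,t^{-1}]$.

\begin{definition}
The Feigin-Stoyanovsky's type subspace and the principal subspace of $L(\Lambda)$ are, respectively,
\[
W_r(\Lambda)=U(\tilde\g_1)v_\Lambda,\qquad P(\Lambda)=U(\tilde\n)v_\Lambda .
\]
\end{definition}

\subsection{Combinatorial bases}

Let $\mathcal V_k\subset S^{k+1}(\g_1)$ be the irreducible $\g_0$-module with highest weight vector $x_{\alpha_{1\ell}}^{k+1}$. Its lowest weight vector is $x_r^{k+1}$. For $y\in\mathcal V_k$, replacing each $x_\gamma$ by $x_\gamma(u)$ gives a field $y(u)$, which vanishes on standard modules of level $k$. Let
\[
\mathcal I_k\subset\mathcal S=\C[x_\gamma(-n)\mid\gamma\in\Gamma,\ n\ge1]
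\]
be the ideal generated by the coefficients of these fields, with $x_\gamma(n)$ set to zero for $n\ge0$.

Trup\v{c}evi\'c \cite{T1} imposes two families of inequalities on the exponents of a monomial of $\mathcal S$. The \emph{difference conditions} depend only on $k$. The \emph{initial conditions} depend only on the numbers $c_{ji}$ with $j\le r\le i$. We need his basis theorem and the reduction by leading terms with which he proves spanning.

\begin{theorem}[\cite{T1}]\label{thm_basis}
The monomials satisfying the difference and initial conditions, applied to $v_\Lambda$, form a basis of $W_r(\Lambda)$. There is a linear order on monomials, independent of $\Lambda$, with the following properties. A monomial violating the difference conditions is congruent modulo $\mathcal I_k$ to a combination of greater monomials of the same degree and weight. A monomial violating the initial conditions acts on $v_\Lambda$ as such a combination.
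\end{theorem}

\begin{corollary}\label{cor_pres}
Let $\Lambda'=\Lambda+K\Lambda_r$, $K\ge0$. Then $W_r(\Lambda')/\mathcal I_kW_r(\Lambda')\cong W_r(\Lambda)$.
\end{corollary}

\begin{proof}
Realize $v_{\Lambda'}$ as $v_\Lambda\otimes v_{K\Lambda_r}$. Projecting the second factor onto its highest weight line maps the quotient onto $W_r(\Lambda)$. The initial conditions for $\Lambda$ and $\Lambda'$ coincide. By Theorem \ref{thm_basis} the quotient is therefore spanned by the monomials that give the basis of $W_r(\Lambda)$.
\end{proof}

\section{Formal characters of Feigin-Stoyanovsky's type subspaces}

\subsection{Definition of formal character}

For a graded subquotient $V$ of $L(\Lambda)$ put
\[
\chi(V)=\sum_{D,n}\dim V_{\Lambda+n_1\alpha_1+\dots+n_\ell\alpha_\ell-D\delta}\;q^Dz^n,\qquad z^n=z_1^{n_1}\cdots z_\ell^{n_\ell}.
\]
The variable called $z_i$ in \cite{J2} is our $z_iz_{i+1}\cdots z_\ell$. As usual $(q)_m=\prod_{i=1}^m(1-q^i)$. The Gaussian binomial $\qbin sm$ is zero unless $0\le m\le s$.

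\subsection{Character formulas}

\begin{definition}
A \emph{configuration} $N$ consists of integers $N_{h,1}\ge\dots\ge N_{h,k}\ge0$, $1\le h\le\ell$. With $N_{h,k+1}=N_{\ell+1,a}=0$, set
\begin{gather*}
m_{h,a}=N_{h,a}-N_{h,a+1},\qquad n_h=\sum_aN_{h,a},\\
Q(N)=\sum_{h,a}(N_{h,a}^2-N_{h,a}N_{h+1,a}),\qquad (q)_N=\prod_{h,a}(q)_{m_{h,a}}.
\end{gather*}
We call $N$ \emph{$r$-nested} if $N_{1,a}\le\dots\le N_{r,a}\ge\dots\ge N_{\ell,a}$ for every $a$.
\end{definition}

\begin{definition}
A \emph{path} is a function $p$ on $\{0,\dots,k\}$ with $p(0)=0$ and all increments in $\{0,1\}$. Paths are ordered pointwise, and $\mathcal P_i^k$ is the set of paths with $p(k)=i$. A \emph{corner} of $p$ is an index $0<a<k$ with $p(a-1)=p(a)<p(a+1)$.

Let $\mathcal T_\Lambda$ be the set of chains $\mathbf p=(p_1\ge\dots\ge p_{\ell+1})$ with $p_h\in\mathcal P^k_{\lambda_h}$. For such a chain put $d_{h,a}=p_h(a)-p_{h+1}(a)$. Put $\kappa_{h,a}=1$ if $a$ is a corner of $p_h$, and $\kappa_{h,a}=0$ otherwise.
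\end{definition}

\begin{remark}\label{rem_corner}
Raising a path by one at any set of its corners gives a path. If $p\le p^*$ are distinct elements of $\mathcal P_i^k$, then $p^*(a)>p(a)$ at some corner $a$ of $p$. Indeed, $p$ enters a maximal interval on which $p^*>p$ by a flat step and leaves it by a rising step.
\end{remark}

\begin{definition}
Given an $r$-nested $N$ and $\mathbf p\in\mathcal T_\Lambda$, define $s_{h,a}$ and $\eta_{h,a}\in\{0,1\}$ by
\begin{align*}
h<r:&\quad s_{h,a}=N_{h+1,a}-N_{h,a+1}, &\eta_{h,a}=1&\iff p_{h+1}(a-1)=p_{h+1}(a)<\lambda_{h+1},\\
h\ge r:&\quad s_{h,a}=N_{h,a}-N_{h+1,a+1}, &\eta_{h,a}=1&\iff a<k,\ p_{h+1}(a)<p_{h+1}(a+1).
\end{align*}
For $d\ge0$ put
\[
B_{h,a}(d)=q^{m_{h,a}d}\qbin{s_{h,a}-\eta_{h,a}\min(d,1)}{m_{h,a}}.
\]
\end{definition}

\begin{theorem}\label{thm_W}
For all $\ell$, all $1\le r\le\ell$ and all $\Lambda$,
\begin{equation}\label{eq_W}
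\chi(W_r(\Lambda))=\sum_{N\ r\text{-nested}}\frac{q^{Q(N)}\,L^r_\Lambda(N)}{\prod_{h=r}^{\ell}(q)_{N_{h,1}-N_{h+1,1}}}\,z^n,
\end{equation}
where
\[
L^r_\Lambda(N)=\sum_{\mathbf p\in\mathcal T_\Lambda}\prod_{h=1}^\ell\prod_{a=1}^k\bigl(B_{h,a}(d_{h,a})-\kappa_{h,a}B_{h,a}(d_{h,a}+1)\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm_P}
For all $\ell$ and $\Lambda$,
\begin{equation}\label{eq_P}
\chi(P(\Lambda))=\sum_N\frac{q^{Q(N)}L_\Lambda(N)}{(q)_N}\,z^n,
\end{equation}
where
\[
L_\Lambda(N)=\sum_{\mathbf p\in\mathcal T_\Lambda}\prod_{h=1}^\ell\prod_{a=1}^kq^{m_{h,a}d_{h,a}}(1-\kappa_{h,a}q^{m_{h,a}}).
\]
\end{theorem}

\begin{corollary}\label{cor_L}
Summing over all integers $N_{h,1}\ge\dots\ge N_{h,k}$, of either sign,
\begin{equation}\label{eq_L}
\chi(L(\Lambda))=\frac1{(q)_\infty^\ell}\sum_N\frac{q^{Q(N)}L_\Lambda(N)}{\prod_{h}\prod_{a<k}(q)_{m_{h,a}}}\,z^n .
\end{equation}
\end{corollary}

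In \eqref{eq_P} and \eqref{eq_L} a factor $1-q^{m_{h,a}}$ either vanishes or cancels against the denominator. Thus every pair $(N,\mathbf p)$ contributes a series with nonnegative coefficients.

\begin{example}
Let $\ell=3$ and $\Lambda=\Lambda_1+\Lambda_3$. There are three chains, and
\begin{align*}
L_\Lambda(N)={}&q^{N_{1,2}+N_{3,1}}+q^{N_{1,2}+m_{2,1}+N_{3,2}}(1-q^{m_{3,1}})\\
&+q^{N_{1,1}+N_{3,2}}(1-q^{m_{2,1}})(1-q^{m_{3,1}}).
\end{align*}
For $r=2$, two configurations contribute to the coefficient of $z_1z_2^2z_3$ in \eqref{eq_W}. They give $2q^3/(1-q)^2$ and $q^2/(1-q)$. The sum $(q^2+q^3)/(1-q)^2$ counts the basis monomials $x_{\alpha_{12}}(-a)x_{\alpha_{23}}(-b)$ and $x_{\alpha_{13}}(-a-1)x_2(-b)$ with $a,b\ge1$.
\end{example}

\subsection{Comparison with known results}

For $\Lambda=k_0\Lambda_0+k_j\Lambda_j$ the sums over chains collapse (Remark \ref{rem_rect}):
\begin{equation}\label{eq_rect}
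L_\Lambda(N)=q^{N_{j,k_0+1}+\dots+N_{j,k}},\qquad L^r_\Lambda(N)=L_\Lambda(N)\prod_{h,a}\qbin{s_{h,a}}{m_{h,a}} .
\end{equation}
Then \eqref{eq_P} is Georgiev's formula \cite{G}, and for $k=1$ formula \eqref{eq_W} gives the level one characters of \cite{J1,T2}. For $r=\ell$ and $\Lambda=k\Lambda_0$, formula \eqref{eq_W} is a limit of the fermionic expression for modified Hall--Littlewood polynomials in \cite{HKKOTY}. We claim no novelty in these cases.

For $r=\ell$, Theorem \ref{thm_W} is the generating function of $(k,\ell+1)$-admissible configurations with arbitrary initial conditions, since these index a basis of $W_\ell(\Lambda)$ \cite{P}. For $\ell=2$ it expands the same series as the main theorem of \cite{J2}, in different summation variables. Our corner factors have the form of the factors $\delta_p^1(q)$ introduced there.

Principal subspaces of $\mathfrak{sl}(3,\C)^{\widetilde{}}$-modules with general highest weight have bosonic character formulas \cite{FFJMM}. Ardonne, Kedem and Stone \cite{AKS} write $\chi(L(\Lambda))$, for any $\Lambda$, as a combination of fermionic sums. Their coefficients are entries of an inverse Kostka matrix and are not positive, whereas \eqref{eq_L} has no cancellation. The chains in $\mathcal T_\Lambda$ encode tableaux. Bounds on riggings indexed by tableaux appeared earlier in the formula of Schilling and Shimozono \cite{SS} for level-restricted Kostka polynomials.

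Unlike \eqref{eq_P} and \eqref{eq_L}, formula \eqref{eq_W} is not claimed to be positive term by term for general $\Lambda$. What we prove in that direction is \eqref{eq_Phi}: the character of $W_r(\Lambda)$ is a manifestly positive fermionic sum divided by an explicit infinite product.

\section{Proof of the main results}

We first prove Theorem \ref{thm_P}. We use the filtration of the dual space introduced in \cite{FS} (see also \cite{AKS}) and, as in \cite{G,FJMMT}, tensor products of level one modules. The additional idea is to use many different embeddings of $L(\Lambda)$ into such products, one for each chain. We then interpret both linear terms by counting modules over a finite field, and use this to pass from $P(\Lambda)$ to $W_r(\Lambda)$.

\subsection{Principal subspaces}

Fix $n=(n_1,\dots,n_\ell)$ and take variables $u_{h,i}$, $1\le i\le n_h$; we call $h$ the color. We recall the functional model of \cite{FS} (cf.\ \cite[\S3]{AKS}). For $\xi$ in the graded dual of $L(\Lambda)$, the series $\langle\xi,\prod_{h,i}x_h(u_{h,i})v_\Lambda\rangle$, for all orders of the factors, are expansions of a single rational function
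\[
f_\xi=g_\xi\prod_{h,i,i'}(u_{h,i}-u_{h+1,i'})^{-1}.
\]
The polynomial $g_\xi$ is symmetric in each color. It vanishes if $u_{h,1}=u_{h,2}=u_{h\pm1,1}$, and also if $k+1$ variables of one color coincide. The space $\mathcal F$ of all $f_\xi$ is the graded dual of the $z^n$-component of $P(\Lambda)$. Degree $D$ corresponds to functions of degree $D-\sum n_h$.

Let $\nu=(\nu^1,\dots,\nu^\ell)$, with $\nu^h$ a partition of $n_h$. The map $\varphi_\nu$ groups the variables of color $h$ into clusters of sizes $\nu^h_1,\nu^h_2,\dots$ and sets those of the $\sigma$-th cluster equal to $y_{h,\sigma}$. Order the $\nu$ lexicographically, by the first color in which they differ, and put
\[
\mathcal F_\nu=\bigcap_{\pi>\nu}\ker\varphi_\pi\subset\mathcal F .
\]
The graded pieces of this filtration are the spaces $\varphi_\nu(\mathcal F_\nu)$. They vanish unless all parts of $\nu$ are at most $k$. In that case the conjugate partitions form a configuration $N$, and $m_{h,a}$ is the number of clusters of color $h$ and size $a$.

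Let $A_\nu$ be the ring of polynomials in the $y_{h,\sigma}$ that are symmetric in clusters of equal color and size. Put
\[
\Pi_\nu=\prod_{h,\ \sigma<\sigma'}(y_{h,\sigma}-y_{h,\sigma'})^{2\min(\nu^h_\sigma,\nu^h_{\sigma'})}\prod_{h,\sigma,\sigma'}(y_{h,\sigma}-y_{h+1,\sigma'})^{-\min(\nu^h_\sigma,\nu^{h+1}_{\sigma'})} .
\]
This function has degree $Q(N)-\sum n_h$. The following lemma is standard.

\begin{lemma}\label{lem_div}
We have $\varphi_\nu(\mathcal F_\nu)=\Pi_\nu I_\nu$ for a graded subspace $I_\nu\subset A_\nu$.
\end{lemma}

\begin{proof}
Let $f_\xi\in\mathcal F_\nu$. In $g_\xi$ specialize only the colors less than $h$ and the first $\sigma$ clusters of color $h$, obtaining $g'$. Let $u$ be a remaining variable of color $h$. Setting $u=y_{h,\sigma}$ is an evaluation $\varphi_\pi$ with $\pi>\nu$, so it gives zero. By symmetry, $\partial_ug'$ at $u=y_{h,\sigma}$ is a multiple of the derivative of this zero function in $y_{h,\sigma}$. Hence $(u-y_{h,\sigma})^2$ divides $g'$. This accounts for the first product in $\Pi_\nu$.

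Now take $b$ variables $u_{h,i}$ and a variable $u$ of an adjacent color. The polynomial $g_\xi$ vanishes when any two of the differences $u_{h,i}-u$ do. So after setting these $b$ variables equal to $y$ it is divisible by $(y-u)^{b-1}$. Between adjacent clusters of sizes $b,b'$ the pole thus has order at most $bb'-b'(b-1)=b'$, and likewise at most $b$.
\end{proof}

For a monomial in the $y_{h,\sigma}$, let $e_{h,a}$ be the least exponent of a cluster of color $h$ and size $a$. Put $e_{h,a}=\infty$ if there is no such cluster.

\begin{lemma}\label{lem_origin}
Every monomial occurring in an element of $I_\nu$ satisfies
\begin{equation}\label{eq_ineq}
\sum_{h=j}^ie_{h,b_h}\ge b_j-\sum_{h=j}^{i-1}(b_h-b_{h+1})_+-c_{ji}
\end{equation}
for all $j\le i$ and all $1\le b_j,\dots,b_i\le k$.
\end{lemma}

\begin{proof}
For each $j\le h\le i$ choose a cluster $y_h$ of color $h$ and size $b_h$; if one is missing there is nothing to prove. Put $\beta=\sum b_h\alpha_h$, so that $\langle\beta,\alpha_{ji}\rangle=b_j+b_i$. Reflecting a weight $\Lambda+\beta-D\delta$ of $L(\Lambda)$ in the root $\delta-\alpha_{ji}$ gives a weight of degree $D+c_{ji}-b_j-b_i$. Therefore $D\ge b_j+b_i-c_{ji}$.

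It follows that all terms of $\prod_hx_h(y_h)^{b_h}v_\Lambda$ have degree at least $b_j+b_i-c_{ji}-\sum b_h$ in the chosen variables. Expand $\varphi_\nu f$ with these operators next to $v_\Lambda$, and replace each chosen $y_h$ by $\zeta y_h$. Then $\varphi_\nu f$ has at least that order at $\zeta=0$, while $\Pi_\nu$ has order exactly $-\sum_{h=j}^{i-1}\min(b_h,b_{h+1})$. So every monomial of $\varphi_\nu f/\Pi_\nu$ has degree at least
\[
b_j+b_i-c_{ji}-\sum_{h=j}^ib_h+\sum_{h=j}^{i-1}\min(b_h,b_{h+1})
\]
in the chosen variables. This number is the right side of \eqref{eq_ineq}. For a given monomial, choose the clusters of least exponent.
\end{proof}

Attach to a monomial its \emph{greedy chain}: $p_{\ell+1}=0$ and, for $h=\ell,\dots,1$,
\begin{equation}\label{eq_greedy}
p_h(a)=\min\Bigl\{a,\ \lambda_h,\ \min_{1\le b\le k}\bigl(p_{h+1}(b)+e_{h,b}+(a-b)_+\bigr)\Bigr\}.
\end{equation}
This is the greatest path with $p_h\le\lambda_h$ and $p_h(b)\le p_{h+1}(b)+e_{h,b}$ for all $b$. In particular $p_h\ge p_{h+1}$.

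\begin{lemma}\label{lem_greedy}
If \eqref{eq_ineq} holds, the greedy chain belongs to $\mathcal T_\Lambda$. A given $\mathbf p\in\mathcal T_\Lambda$ is the greedy chain of a monomial if and only if $e_{h,a}\ge d_{h,a}$ for all $h,a$, with equality whenever $\kappa_{h,a}=1$.
\end{lemma}

\begin{proof}
Suppose $p_j(k)<\lambda_j$. Apply \eqref{eq_greedy} repeatedly, until one of its first two terms gives the minimum or $p_{\ell+1}$ is reached. We obtain $i\ge j$ and $b_j,\dots,b_i$ with
\[
p_j(k)=k-b_j+\sum_{h=j}^ie_{h,b_h}+\sum_{h=j}^{i-1}(b_h-b_{h+1})_++p_{i+1}(b_i),
\]
where $p_{i+1}(b_i)$ equals $b_i$ or $\lambda_{i+1}$. In the first case the right side is at least $k$. In the second it is at least $k-c_{ji}+\lambda_{i+1}=\lambda_j$, by \eqref{eq_ineq}. Both cases contradict $p_j(k)<\lambda_j\le k$. The second assertion follows from Remark \ref{rem_corner} by descending induction on $h$.
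\end{proof}

For $\mathbf p\in\mathcal T_\Lambda$ let $E^{\mathbf p}\in A_\nu$ be the monomial in which each cluster of color $h$ and size $a$ has exponent $d_{h,a}$.

\begin{lemma}\label{lem_lower}
For $\mathbf p\in\mathcal T_\Lambda$ and $G\in A_\nu$ there is $f\in\mathcal F$ with $\varphi_\nu f=\Pi_\nu E^{\mathbf p}G$, and with $\varphi_\pi f=0$ unless $\pi^h\le\nu^h$ in the dominance order for every $h$. In particular $E^{\mathbf p}A_\nu\subset I_\nu$.
\end{lemma}

\begin{proof}
The weights $\lambda^{(a)}=\sum_hp_h(a)\varepsilon_h$ are dominant. Each difference $\mu_a=\lambda^{(a)}-\lambda^{(a-1)}$ is a weight of an exterior power $V_a=\bigwedge^{i_a}\C^{\ell+1}$, $0\le i_a\le\ell$. In the Frenkel--Kac realization \cite{FK}, $L(\Lambda_{i_a})$ is a sum of Fock spaces $M(1)\otimes e^\mu$. Its top component is $V_a$, spanned by the $e^\mu$ with $\mu$ a weight of $V_a$.

Write $V(\mu)$ for the irreducible $\g$-module of highest weight $\mu$. Pieri's rule gives embeddings $V(\lambda^{(a)})\subset V(\lambda^{(a-1)})\otimes V_a$. Composing them gives a highest weight vector $v\in V_1\otimes\dots\otimes V_k$ of weight $\lambda$. In the tensor product of the $L(\Lambda_{i_a})$ it generates a copy of $L(\Lambda)$.

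A singular vector of $V(\lambda^{(a-1)})\otimes V_a$ has a nonzero component along the highest weight vector of the first factor. Hence $e^{\mu_1}\otimes\dots\otimes e^{\mu_k}$ occurs in $v$. Moreover $v\in V(\lambda^{(b)})\otimes V_{b+1}\otimes\dots\otimes V_k$ for each $b$. So every term $e^{\mu'_1}\otimes\dots\otimes e^{\mu'_k}$ of $v$ satisfies
\begin{equation}\label{eq_tri}
\lambda^{(b)}-(\mu_1'+\dots+\mu_b')\in\sum_h\mathbb Z_{\ge0}\alpha_h\qquad(1\le b\le k).
\end{equation}

At level one, the vertex operator formula gives
\begin{equation}\label{eq_one}
\Bigl\langle\xi,\prod_{h,i} x_h(u_{h,i})e^\mu\Bigr\rangle=\pm\frac{\prod_{h,\,i<i'}(u_{h,i}-u_{h,i'})^2}{\prod_{h,i,i'}(u_{h,i}-u_{h+1,i'})}\prod_{h,i}u_{h,i}^{\langle\mu,\alpha_h\rangle}\cdot S .
\end{equation}
Here $S$ is the pairing of $\xi$ with $\exp\bigl(\sum_{h,i}\sum_{j\ge1}\alpha_h(-j)u_{h,i}^j/j\bigr)$ in the appropriate Fock space. Every polynomial symmetric in each color arises as $S$.

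Let $\xi_a$ be supported on $M(1)\otimes e^{\mu_a+\sum_hN_{h,a}\alpha_h}$, with polynomial $S_a$. Let $f=f_{\xi_1\otimes\dots\otimes\xi_k}$, computed on $v$. It is a sum of products of functions \eqref{eq_one}, over the terms of $v$ and over the ways of distributing the variables among the $k$ factors. For the term $\mu'$, factor $a$ must receive $N'_{h,a}$ variables of color $h$, where
\[
\mu_a'+\sum_hN'_{h,a}\alpha_h=\mu_a+\sum_hN_{h,a}\alpha_h .
\]
A summand survives $\varphi_\pi$ only if no factor receives two variables of one cluster. With \eqref{eq_tri}, this gives for all $h$ and $b$
\[
\sum_{a\le b}N_{h,a}\le\sum_{a\le b}N'_{h,a}\le\sum_\sigma\min(b,\pi^h_\sigma).
\]
Thus $\pi^h\le\nu^h$ in the dominance order.

For $\pi=\nu$ equality holds throughout. Then $\mu'=\mu$, and factor $a$ receives exactly one variable from each cluster of size at least $a$. All surviving summands are equal. Since $\langle\mu_1+\dots+\mu_a,\alpha_h\rangle=d_{h,a}$, we find that $\varphi_\nu f$ is a nonzero multiple of $\Pi_\nu E^{\mathbf p}\prod_aS_a$, with $S_a$ evaluated on the clusters of size at least $a$. These products span $A_\nu$, because a power sum over the clusters of size exactly $a$ is a difference of two such power sums.
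\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_P}]
By Lemmas \ref{lem_origin}--\ref{lem_lower}, $I_\nu$ has as a basis the symmetrized monomials whose greedy chain lies in $\mathcal T_\Lambda$. In $m$ variables, the symmetrized monomials with all exponents at least $d$ have generating function $q^{md}/(q)_m$. Those with least exponent exactly $d$ have generating function $q^{md}(1-q^m)/(q)_m$. Sorting by greedy chains, Lemma \ref{lem_greedy} shows that $I_\nu$ has Hilbert series $L_\Lambda(N)/(q)_N$. Multiply by $q^{Q(N)}z^n$ and sum over $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_L}]
We use the limit procedure of \cite{FS}. Let $\beta=\sum b_h\alpha_h$ be a large multiple of the sum of the positive roots. Translation by $-\beta$ maps $P(\Lambda)$ onto $U(\tilde\n)v'$, where $v'$ is extremal with antidominant finite weight $\lambda-k\beta$. This space contains the Demazure module generated by $v'$, and these Demazure modules exhaust $L(\Lambda)$ as $\beta$ grows.

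On weights the translation acts by
\[
n_h\mapsto n_h-kb_h,\qquad D\mapsto D-\Bigl\langle\lambda+\sum n_h\alpha_h,\beta\Bigr\rangle+\frac k2\langle\beta,\beta\rangle .
\]
Since $d_{h,k}=k_h$ and $\kappa_{h,k}=0$, this is the effect of $N_{h,a}\mapsto N_{h,a}-b_h$ on $q^{Q(N)}L_\Lambda(N)z^n$. After reindexing, the factor $(q)_{m_{h,k}}$ becomes $(q)_{N_{h,k}+b_h}$, which tends to $(q)_\infty$. All terms increase coefficientwise with $\beta$, so the limit is \eqref{eq_L}.
\end{proof}

\subsection{Linear terms as probabilities}

In this subsection $q=1/|\F|$ for a finite field $\F$. The link between Rogers--Ramanujan sums and counting finite modules is well known (cf.\ \cite{Fu}). So is the description of elements of such modules by paths (cf.\ \cite{DP}).

A \emph{representation} $M$ is a sequence
\[
M_1\xleftarrow{\phi_1}M_2\xleftarrow{\phi_2}\cdots\xleftarrow{\phi_{\ell-1}}M_\ell\xleftarrow{\phi_\ell}M_{\ell+1}=0
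\]
of finite $\F[\tau]$-modules on which $\tau$ is nilpotent. Write $\phi_{ji}:M_i\to M_j$ for the composite maps. Call $M$ \emph{$r$-nested} if $\phi_h$ is surjective for $h<r$ and injective for $h\ge r$. Choose $Y_h\in M_h$ independently and uniformly, and put
\begin{gather*}
U_{\ell+1}=0,\qquad U_h=\phi_h(U_{h+1})+\tau^{\lambda_{h+1}}Y_h,\\
\w_\Lambda(M)=\Pr\bigl[\tau^{k-\lambda_h}U_h=0\text{ for all }h\bigr].
\end{gather*}
We say that $M$ has \emph{shape} $N$ if $M_h\cong\bigoplus_{a\le k}(\F[\tau]/\tau^a)^{m_{h,a}}$ for all $h$. An $r$-nested representation has $r$-nested shape.

\begin{proposition}\label{prop_count}
Summing over isomorphism classes of representations of shape $N$,
\[
\sum_M\frac{\w_\Lambda(M)}{|\Aut M|}=\frac{q^{Q(N)}L_\Lambda(N)}{(q)_N}.
\]
If $N$ is $r$-nested, the same sum over the $r$-nested $M$ equals
\[
\frac{q^{Q(N)}L^r_\Lambda(N)}{\prod_{h\ge r}(q)_{N_{h,1}-N_{h+1,1}}}.
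\]
\end{proposition}

\begin{proof}
By \cite[Ch.~II]{M},
\[
\prod_h\frac{|\Hom(M_{h+1},M_h)|}{|\Aut M_h|}=\frac{q^{Q(N)}}{(q)_N}.
\]
So we fix the modules $M_h$, choose the $\phi_h$ independently and uniformly, and compute probabilities.

\emph{Step 1: types.} For a path $p$, let $M_h[p]$ be the sum of the submodules $\tau^{p(a)}C$, over the cyclic summands $C$ of $M_h$, where $a$ is the length of $C$. Since $p(a)\le p(b)+(a-b)_+$, all homomorphisms respect these submodules. Also $M_h[p]\cap M_h[p^*]=M_h[\max(p,p^*)]$.

The kernel of $\tau^{k-\lambda_h}$ is $M_h[p]$ for the least path $p$ in $\mathcal P^k_{\lambda_h}$. Hence $\tau^{k-\lambda_h}U_h=0$ if and only if there is a greatest $p_h\in\mathcal P^k_{\lambda_h}$ with $U_h\in M_h[p_h]$. We call $p_h$ the \emph{type} of $U_h$. As $U_h\in M_h[p_{h+1}]$, the types form a chain in $\mathcal T_\Lambda$.

\emph{Step 2: a normal form.} Fix $h$, and condition on $U_{h+1}$, of type $p'$. Put $\lambda'=\lambda_{h+1}$. With $b$ running over the corners of $p'$,
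\begin{equation}\label{eq_corners}
p'(a)=\min\Bigl\{a,\ \lambda',\ \min_b\bigl(p'(b)+(a-b)_+\bigr)\Bigr\}.
\end{equation}
By maximality of $p'$, the component of $U_{h+1}$ in the summands of length $b$ is $\tau^{p'(b)}g_b$, where $g_b$ can be taken as one of the generators. By \eqref{eq_corners}, each other component either lies in $\tau^{\lambda'}M_{h+1}$ or is a homomorphic image of some $\tau^{p'(b)}g_b$. In the latter case it is removed by changing $g_b$. Absorbing the remainder into $Y_h$, we may assume
\[
U_h=\sum_b\tau^{p'(b)}\phi_h(g_b)+\tau^{\lambda'}Y_h .
\]
If $g$ generates a summand of $M_{h+1}$ of length $b$, the component of $\phi_h(g)$ in a summand $C$ of length $a$ is uniform in $\tau^{(a-b)_+}C$. All these components are independent. By \eqref{eq_corners}, $U_h$ is uniform in $M_h[p']$. Thus for $p\ge p'$ in $\mathcal P^k_{\lambda_h}$ and $d_a=p(a)-p'(a)$,
\begin{equation}\label{eq_step}
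\Pr[U_h\in M_h[p]]=\prod_aq^{m_{h,a}d_a}.
\end{equation}

\emph{Step 3: surjectivity and injectivity.} Condition further on $U_h\in M_h[p]$. Call the coefficient of $\tau^{(a-b)_+}$ in the component considered above \emph{leading}. Form a matrix with rows indexed by the summands of $M_h$ and columns by those of $M_{h+1}$. The map $\phi_h$ is surjective if and only if the matrix of leading coefficients with $a\le b$ has independent rows. It is injective if and only if the matrix of leading coefficients with $a\ge b$ has independent columns. In each case the other entries are zero.

In a summand of length $a$, our condition says that the coefficients of $\tau^j$ in $U_h$ vanish for $p'(a)\le j<p(a)$. These are linear equations in disjoint sets of independent uniform variables. An equation affects the law of the matrix only if all its variables are entries of the matrix. An equation with $j>p'(a)$ involves a non-leading coefficient or a coefficient of $Y_h$, so it has no effect. The equation with $j=p'(a)$ is present when $d_a>0$. It involves the leading coefficients of those $g_b$ that attain the minimum in \eqref{eq_corners}, and it involves $Y_h$ if $p'(a)=\lambda'$. Put $\epsilon_a=\eta_{h,a}\min(d_a,1)$.

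Let $h<r$. The equation with $j=p'(a)$ consists of matrix entries exactly when $p'(a-1)=p'(a)<\lambda'$, that is, when $\eta_{h,a}=1$. It then sets to zero the entry in column $g_b$, where $b$ is the first corner with $b\ge a$. Along a flat run of $p'$ the numbers $d_a$ weakly increase. So a row of length $a$ is uniform on a set of $N_{h+1,a}-\epsilon_a$ columns, and these sets shrink as $a$ grows. Choosing the rows in order of decreasing length, we find that they are independent with probability
\[
\prod_a(q)_{m_{h,a}}\qbin{N_{h+1,a}-\epsilon_a-N_{h,a+1}}{m_{h,a}} .
\]

Let $h\ge r$. The equation consists of matrix entries exactly when $a<k$ and $p'(a)<p'(a+1)$, that is, again when $\eta_{h,a}=1$. It then sets to zero the entry in column $g_b$, where $b$ is the last corner with $b\le a$. Along a rising run of $p'$ the numbers $d_a$ weakly decrease. So each column is uniform on all rows from some length on. The number of columns forced to vanish in all rows of length at most $a$ is $\tilde N_{a+1}=N_{h+1,a+1}+\epsilon_a$. Put $\tilde N_1=N_{h+1,1}$. Choosing the most restricted columns first, we find that the columns are independent with probability
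\[
\prod_a\frac{(q)_{N_{h,a}-\tilde N_{a+1}}}{(q)_{N_{h,a}-\tilde N_a}}=\frac1{(q)_{N_{h,1}-N_{h+1,1}}}\prod_a(q)_{m_{h,a}}\qbin{N_{h,a}-\tilde N_{a+1}}{m_{h,a}} .
\]
If $\tilde N_a>N_{h,a}$ for some $a$, then both the probability and the right side are zero.

In both cases, multiplying by \eqref{eq_step} gives $\prod_a(q)_{m_{h,a}}B_{h,a}(d_a)$. For $h\ge r$ there is the additional factor $1/(q)_{N_{h,1}-N_{h+1,1}}$.

\emph{Step 4.} By Remark \ref{rem_corner}, the probability that $U_h$ has type exactly $p$ is obtained by inclusion--exclusion over the sets of corners at which $p$ is raised. The formulas of Steps 2 and 3 are products over $a$, and the factor $a$ depends on $p$ only through $d_a$. So inclusion--exclusion produces the factors of $L_\Lambda(N)$ and $L^r_\Lambda(N)$ respectively. They depend on $U_{h+1}$ only through its type. Multiply over $h$ and sum over $\mathcal T_\Lambda$.
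\end{proof}

\begin{remark}\label{rem_rect}
If $\Lambda=k_0\Lambda_0+k_j\Lambda_j$, then $U_j$ is uniform in $M_j$, and the condition $\tau^{k_0}U_j=0$ implies all the others. So $\w_\Lambda(M)=1/|\tau^{k_0}M_j|$ depends only on the shape. This gives \eqref{eq_rect}.
\end{remark}

\subsection{From principal subspaces to Feigin-Stoyanovsky's type subspaces}

Let $\Lambda'=\Lambda+K\Lambda_r$. Let $\Phi_K$ be the sum \eqref{eq_P} for $\Lambda'$, of level $k+K$, restricted to the configurations with $N_{r,k+1}=0$. Put $U^-=U(\n_0\otimes t^{-1}\C[t^{-1}])$. Its character is
\[
\chi(U^-)=\prod_{\alpha_{ji}\notin\Gamma}\ \prod_{m\ge1}(1-q^mz_j\cdots z_i)^{-1}.
\]

\begin{lemma}\label{lem_induced}
We have $\Phi_K\equiv\chi(U^-)\chi(W_r(\Lambda))\pmod{q^{K+1}}$.
\end{lemma}

\begin{proof}
Let $X$ be the $\tilde\n$-submodule of $P(\Lambda')$ generated by the images of the coefficients of $x_r(u)^{k+1}$. The dual of $P(\Lambda')/X$ consists of the functions in $\mathcal F$ that vanish when $k+1$ variables of color $r$ coincide. Filter this space as before. The pieces with $\nu_1^r>k$ vanish. The other pieces are unchanged, because the functions of Lemma \ref{lem_lower} satisfy the new condition. Hence $\chi(P(\Lambda')/X)=\Phi_K$.

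The coefficients of the fields $y(u)$, $y\in\mathcal V_k$, commute with $\tilde\g_1$. Their span is generated by the coefficients of $x_r(u)^{k+1}$ under the adjoint action of $\n_0\otimes\C[t,t^{-1}]$. By the Poincar\'e-Birkhoff-Witt theorem,
\[
P(\Lambda')=U^-W_r(\Lambda'),\qquad X=U^-\mathcal I_kW_r(\Lambda').
\]
In view of Corollary \ref{cor_pres}, it remains to show that $U^-\otimes W_r(\Lambda')\to P(\Lambda')$ is injective in degrees $D\le K$.

Let $\mathfrak l\subset\tilde\g$ be the Levi subalgebra with simple roots $\alpha_i$, $0\le i\le\ell$, $i\ne r$. Let $\mathfrak u$ be the sum of the negative root spaces outside $\mathfrak l$, and put $V=U(\mathfrak l)v_{\Lambda'}$. Then $L(\Lambda')$ is the quotient of the generalized Verma module $U(\mathfrak u)\otimes V$ by the submodule generated by $x_{-\alpha_r}(0)^{k_r+K+1}v_{\Lambda'}$.

For a weight $\mu$ of that submodule, the coefficient of $\alpha_r$ in $\Lambda'-\mu$ exceeds $K$. For the weights we are considering it is $D-n_r\le K$. We may therefore compute in $U(\mathfrak u)\otimes V$. Now $\g_1\otimes t^{-1}$ lies in $\mathfrak l$, while $\g_1\otimes t^{-2}\C[t^{-1}]$ and $\n_0\otimes t^{-1}\C[t^{-1}]$ are independent subspaces of $\mathfrak u$. Injectivity follows from the Poincar\'e-Birkhoff-Witt theorem for $\mathfrak u$.
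\end{proof}

\begin{lemma}\label{lem_factor}
The coefficient of $z^n$ in $\Phi_K$ is independent of $K$ for $K\ge\max n_h$. The resulting series $\Phi$ satisfies $\Phi=\Phi^r\cdot\Phi|_{z_r=0}$, where $\Phi^r$ is the right side of \eqref{eq_W}.
\end{lemma}

\begin{proof}
The coefficients of $z^n$ are rational functions of $q$. It therefore suffices to treat $q=1/|\F|$ for all finite fields $\F$. For any representation $M$ put
\[
\bar\w(M)=\Pr\bigl[\tau^{k-\lambda_j}\phi_{jr}(U_r)=0\text{ for all }j\le r\bigr],\qquad U_r=\sum_{i\ge r}\tau^{\lambda_{i+1}}\phi_{ri}(Y_i).
\]
If $\tau^K$ annihilates $M$, the definition gives $\w_{\Lambda'}(M)=\bar\w(M)$. By Proposition \ref{prop_count} the coefficients stabilize as claimed, and
\begin{equation}\label{eq_groupoid}
\Phi=\sum_{M:\ \tau^kM_r=0}\frac{\bar\w(M)}{|\Aut M|}z^{\dim M}.
\end{equation}

Next let $M$ be $r$-nested with $\tau^kM_r=0$. Then $\tau^k$ annihilates every $M_h$, and we claim that $\w_\Lambda(M)=\bar\w(M)$. We use that $k-\lambda_h+\lambda_{i+1}\ge k$ for $i<h$.

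For $h>r$ this gives $\phi_{rh}(\tau^{k-\lambda_h}U_h)=\tau^{k-\lambda_h}U_r$. As $\phi_{rh}$ is injective and $\lambda_h\le\lambda_r$, the condition at $h$ follows from the condition at $r$. For $i<r$, write $Y_i=\phi_{ir}(\tilde Y_i)$ with $\tilde Y_i$ uniform in $M_r$, and put $\tilde U=U_r+\sum_{i<r}\tau^{\lambda_{i+1}}\tilde Y_i$. Then $\tau^{k-\lambda_j}U_j=\tau^{k-\lambda_j}\phi_{jr}(\tilde U)$ for all $j\le r$. The vector $U_r$ is uniform in a subgroup containing $\tau^{\lambda_{r+1}}M_r$, so $\tilde U$ has the same law as $U_r$. This proves the claim. By Proposition \ref{prop_count}, the $r$-nested $M$ contribute exactly $\Phi^r$ to \eqref{eq_groupoid}.

Finally, regard $M$ as a sequence $V$ of vector spaces and linear maps, together with a nilpotent endomorphism $\tau$ of $V$. Then \eqref{eq_groupoid} is the sum, over isomorphism classes of $V$, of $z^{\dim V}|\Aut V|^{-1}\sum_\tau\bar\w$. Each $V$ is a direct sum of interval representations. Write $V=V^-\oplus V^0\oplus V^+$ according as the interval lies to the left of $r$, contains $r$, or lies to the right of $r$. Here $V^0$ is an arbitrary $r$-nested sequence, and $V^-\oplus V^+$ is an arbitrary sequence vanishing at $r$.

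The subrepresentation $V^+$ consists of the kernels of the $\phi_{ri}$, $i>r$, and $V^+\oplus V^0$ is generated by the $V_i$, $i\ge r$. So all endomorphisms of $V$ are block triangular. Nilpotency and invertibility depend only on the diagonal blocks. The number $\bar\w$ and the condition $\tau^kM_r=0$ depend only on the action of $\tau$ on $V_r$, on the images of the $\phi_{ri}$ and on the kernels of the $\phi_{jr}$. Hence they depend only on the block $V^0$. The off-diagonal blocks thus cancel between $\sum_\tau$ and $|\Aut V|$. The sum factors into the contribution $\Phi^r$ of $V^0$ and the contribution $\Phi|_{z_r=0}$ of $V^-\oplus V^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_W}]
Letting $K\to\infty$ in Lemma \ref{lem_induced} gives
\begin{equation}\label{eq_Phi}
\Phi=\chi(U^-)\,\chi(W_r(\Lambda)).
\end{equation}
At $z_r=0$ the second factor is $1$, and the first factor does not involve $z_r$. So $\Phi|_{z_r=0}=\chi(U^-)$. Lemma \ref{lem_factor} now yields $\chi(W_r(\Lambda))=\Phi^r$.
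\end{proof}

\end{document}
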